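\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathbb H}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\se}{\setminus}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rt}{Re}
\DeclareMathOperator{\I}{Im}

\begin{document}

\title{\bf Uniqueness in inverse electromagnetic scattering with phaseless near-field data in a single polarization channel}
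\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the determination of a three-dimensional electromagnetic scatterer from the modulus of the electric total field at a fixed frequency. Xu, Zhang and Zhang proved uniqueness using superpositions of two dipoles on two spheres and all combinations of the tangential polarizations $\bm e_\phi$ and $\bm e_\theta$, under an eigenvalue condition. We show that for obstacles one real-valued function is enough. Single dipoles and receivers move on arbitrarily small open parts of one sphere. The dipoles have one of the two polarizations, and the modulus of one tangential component is recorded. For each of the four possible choices, these data determine a perfectly conducting, impedance or partially coated obstacle of arbitrary shape together with its boundary condition. They also determine a penetrable obstacle and the boundary values of its refractive index. No eigenvalue condition is needed. A general smooth refractive index is shown to be determined by three such functions, or by one if the polarization is given an arbitrarily small twist.
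\end{abstract}

\section{Introduction}

Radar, microwave imaging and nondestructive testing all require the recovery of an object from the waves it scatters. When both amplitude and phase are recorded, the uniqueness theory is well developed (see \cite{CK}). The phase is often the harder quantity to measure, which leads to inverse problems with phaseless data.

For acoustic point sources, Klibanov \cite{K14} proved uniqueness from phaseless near-field data on an interval of frequencies. Novikov \cite{N15} did so at one frequency, with sources and receivers filling open subsets of $\R^3$. For data on surfaces, uniqueness was obtained in \cite{XZZ,ZSGL} by means of superpositions of two point sources. Recently, Wang and Liao \cite{WL} showed that single point sources on one closed analytic surface determine a real potential, with optimal logarithmic stability.

Less is known for Maxwell's equations. In spherical near-field measurements, the source and the receiver are each oriented along $\bm e_\phi$ or $\bm e_\theta$ (see \cite{Hansen}). We call such a pair of orientations a \emph{channel}. Xu, Zhang and Zhang \cite[Theorem 4.2]{XZZ} proved that an obstacle or a medium is determined by the moduli in all four channels, for single dipoles and for superpositions of two dipoles located on two concentric spheres. They assume that $k^2$ is not a Maxwell eigenvalue of the shell between the spheres. The later electromagnetic results of Xu \cite{Xu} for plane waves and of Gao, Lv and Niu \cite{GLN} for locally rough surfaces also rely on superpositions.

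Our aim is to improve \cite[Theorem 4.2]{XZZ}. We remove the second sphere, the superpositions and the eigenvalue condition, and we allow an arbitrarily small aperture. For obstacles we prove moreover that \emph{any one of the four channels suffices} (Theorem \ref{main}). We do not know of an earlier proof of this last statement even for data with phase. For smooth media we use three channels, or one channel with a twisted polarization (Theorem \ref{medium}).

The phase is recovered by adapting the scalar argument of \cite{WL}. The main difficulty comes afterwards. Infinitely many linearly independent multipole fields have a vanishing $\bm e_\phi$ (or $\bm e_\theta$) component on the sphere. Hence the available incident fields need not be dense, and the singular source method of Isakov \cite{Isakov} and Kirsch and Kress \cite{KK} does not apply directly. We show that the vanishing of one component on the sphere still forces one component to vanish to leading order at the boundary of the obstacle, even at points hidden from the sphere. The proof combines a hyperbolic equation along rays, in the spirit of Colton's reflection principle \cite{Colton}, with a propagation argument of Hartogs type.

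Section \ref{direct} describes the scattering models. Section \ref{one} proves the result for obstacles, Section \ref{med} treats media, and Section \ref{con} contains concluding comments.

\section{The direct scattering problems}\label{direct}

Let $B(y,r)$ be the open ball with center $y$ and radius $r$, and let $B_r=B(0,r)$. After a dilation, the measurement sphere is $S=\pa B_1$. The wave number $k>0$ is arbitrary. Throughout, $D$ is a nonempty open set with $C^2$ boundary and outward unit normal $\nu$, such that $\ov D\subset B_1$ and $\R^3\se\ov D$ is connected. The dot product is bilinear, and $V_T$ is the tangential part of a field $V$ on a surface.

\subsection{The models and the data}

The incident field is the electric dipole
\[
E^i(x,y)q=\frac ik\curl_x\curl_x[q\Phi_k(x,y)],\qquad \Phi_k(x,y)=\frac{e^{ik|x-y|}}{4\pi|x-y|},
\]
with $y\notin\ov D$ and $q\in\R^3$. The total field $E=E^i+E^s$ satisfies $\curl\curl E=k^2nE$ away from $y$, where $n=1$ outside $\ov D$. The scattered field $E^s$ is radiating, that is, it satisfies the Silver--M\"uller condition. We consider three classes of scatterers.
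\begin{itemize}
\item[(O)] \emph{Impenetrable obstacles.} The equation holds outside $\ov D$, and
\[
\nu\times E=0\ \text{ on }\Gamma_D,\qquad \nu\times\curl E-i\lambda E_T=0\ \text{ on }\Gamma_I.
\]
Here $\pa D=\Gamma_D\cup\Pi\cup\Gamma_I$ is a Lipschitz dissection, $\Gamma_D$ or $\Gamma_I$ may be empty, and $\lambda$ is continuous and positive on $\ov{\Gamma_I}$.
\item[(P)] \emph{Penetrable obstacles.} The equation holds in $\R^3$. The function $n|_D$ belongs to $C^2(\ov D)$, satisfies $\Rt n>0$ and $\I n\ge0$ on $\ov D$, and has boundary values $n|_{\pa D}$ that are nowhere equal to $1$.
\item[(M)] \emph{Smooth media.} The equation holds in $\R^3$, with $n\in C^{2,\gamma}(\R^3)$ for some $\gamma\in(0,1)$, $\Rt n>0$ and $\I n\ge0$.
\end{itemize}

Let $e_1,e_2,e_3$ be the standard basis and $S_0=S\se\{\pm e_3\}$. In spherical coordinates on $S_0$, put
\[
\bm e_\phi=(-\sin\phi,\cos\phi,0),\qquad \bm e_\theta=(\cos\theta\cos\phi,\cos\theta\sin\phi,-\sin\theta).
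\]
The phaseless data in the channel $(m,l)\in\{\phi,\theta\}^2$ are
\[
|\bm e_m(x)\cdot E(x,y)\bm e_l(y)|,\qquad(x,y)\in\Sigma,
\]
where $\Sigma$ is an arbitrary nonempty open subset of $\{(x,y)\in S_0\times S_0:x\ne y\}$. For instance, $\Sigma$ may be the product of two small disjoint caps.

We extend the polarizations off the sphere by the conformal Killing fields
\begin{equation}\label{X}
X_\phi(x)=e_3\times x,\qquad X_\theta(x)=x_3\,x-\tfrac12(1+x\cdot x)e_3.
\end{equation}
On $S_0$ we have $X_m=\sin\theta\,\bm e_m$. Neither field vanishes in $B_1$ off the $x_3$-axis.

It is convenient to work with the matrices $M=E/(ik)$, $M^i=E^i/(ik)$ and $M^s=E^s/(ik)$. Since $M^i=(I+k^{-2}\nabla_x\nabla_x)\Phi_k$, the matrix $\I M^i$ is entire, and
\begin{equation}\label{sing}
\Rt M^i(x,y)=\frac{A(x-y)}{|x-y|^5},\qquad A(z)=\frac{3zz^\top-|z|^2I}{4\pi k^2}+O(|z|^4),
\end{equation}
with $A$ entire. By the reciprocity relation $M^s(x,y)=M^s(y,x)^\top$ (see \cite{CK}), $M^s$ solves the Helmholtz equation in each variable. It is therefore jointly real-analytic in $(\R^3\se\ov D)^2$.

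\subsection{The variational formulation}

In case (O), let $\Omega=B_3\se\ov D$ and
\[
\cX=\{V\in H(\curl,\Omega):V_T\in L^2(\pa D)^3,\ V_T=0\text{ on }\Gamma_D\},
\]
with the graph norm. In the other cases let $\Omega=B_3$, $\cX=H(\curl,B_3)$ and $\Gamma_I=\emptyset$. Define
\[
\cA(U,V)=\int_\Omega(\curl U\cdot\curl V-k^2nU\cdot V)-i\int_{\Gamma_I}\lambda U_T\cdot V_T+\langle\Lambda U_T,V_T\rangle_{\pa B_3}.
\]
Here $\Lambda$ maps the tangential trace of a radiating solution $U$ outside $B_3$ to $\hat x\times\curl U$, with $\hat x=x/|x|$. The bilinear form $\cA$ is symmetric.

We use the standard well-posedness theory in the following form (see \cite{CCM}, \cite[Chapter 10]{Monk} and \cite[Chapter 9]{CK}). For each $L\in\cX'$ there is a unique $\cR L\in\cX$ such that $\cA(\cR L,V)=L(V)$ for all $V\in\cX$, and $\cR:\cX'\to\cX$ is bounded. A current $f\in L^2(\Omega)^3$ is identified with the functional $V\mapsto\int f\cdot V$.

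Fix a radial function $0\le\eta\in C_0^\infty(B_1)$ with integral $1$. For small $t>0$ put $\eta_{y,t}=c_tt^{-3}\eta((\cdot-y)/t)$. By the mean value theorem, the real constant $c_t$ can be chosen so that $\int\eta_{y,t}v=v(y)$ for all solutions $v$ of the Helmholtz equation in $B(y,t)$, and $c_t\to1$ as $t\to0$. The free-space field of the current $q\eta_{y,t}$ then equals $M^i(\cdot,y)q$ outside $B(y,t)$. Hence, if $B(y,t)\subset B_3\se\ov D$,
\begin{equation}\label{bump}
\cR(q\eta_{y,t})=(\text{free-space field of }q\eta_{y,t})+M^s(\cdot,y)q.
\end{equation}

Take $y\in S$, $q\in\R^3\se\{0\}$, $f=q\eta_{y,t}$ and $U=\cR f$, and let $U^\infty$ be the far-field pattern of $U$. By \eqref{bump} and the mean value theorem,
\begin{equation}\label{pos}
q\cdot(\I M)(y,y)q=\I\int f\cdot U=-\I\cA(U,\ov U)\ge k\|U^\infty\|_{L^2(S)}^2>0.
\end{equation}
The last inequality is strict because otherwise Rellich's lemma and analyticity would give $M(x,y)q=0$ for all $x\ne y$ outside $\ov D$, contrary to \eqref{sing}.

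\section{Inverse obstacle scattering with phaseless data in one channel}\label{one}

Consider two scatterers, and mark the associated objects with the index $j=1,2$. Let $G$ be the unbounded component of $\R^3\se\ov{D_1\cup D_2}$, and put
\[
O=G\cap B_2,\qquad W=M_1^s-M_2^s.
\]
The open set $O\se\{0\}$ is connected and contains $S$.

\begin{theorem}\label{main}
Let $k>0$, let each of the two scatterers be of class {\rm(O)} or {\rm(P)}, and fix one channel $(m,l)\in\{\phi,\theta\}^2$. Assume that
\begin{equation}\label{data}
|\bm e_m(x)\cdot E_1(x,y)\bm e_l(y)|=|\bm e_m(x)\cdot E_2(x,y)\bm e_l(y)|,\qquad\forall(x,y)\in\Sigma.
\end{equation}
Then $D_1=D_2$, and the two scatterers are of the same class. Moreover:

{\rm(a)} In class {\rm(O)}, $\Gamma_{D,1}=\Gamma_{D,2}$, $\Gamma_{I,1}=\Gamma_{I,2}$ and $\lambda_1=\lambda_2$.

{\rm(b)} In class {\rm(P)}, $n_1|_{\pa D_1}=n_2|_{\pa D_2}$. In particular, $n_1=n_2$ if both indices are constant on each component of $D_1$.
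\end{theorem}

The proof rests on five lemmas. The first one recovers the phase. It follows \cite[Section 2]{WL} in separating odd and even powers of $|x-y|$ and in using positivity on the diagonal. The limit at the pole is added to cover the channels with $m\ne l$.

\begin{lemma}\label{phase}
For scatterers of class {\rm(O)}, {\rm(P)} or {\rm(M)}, condition \eqref{data} implies
\begin{equation}\label{phased}
X_m(x)\cdot W(x,y)X_l(y)=0,\qquad\forall x,y\in S.
\end{equation}
\end{lemma}

\begin{proof}
With $r=|x-y|$, write $X_m\cdot M_jX_l=r^{-5}f_0+f_j+ih_j$, where
\[
f_0=X_m\cdot A(x-y)X_l,\qquad f_j=X_m\cdot(\Rt M_j^s)X_l,\qquad h_j=X_m\cdot(\I M_j)X_l.
\]
These functions are real-analytic on all of $S\times S$. The complement of the diagonal in $S\times S$ is connected, so \eqref{data} gives
\begin{equation}\label{parity}
2f_0(f_1-f_2)=r^5(f_2^2+h_2^2-f_1^2-h_1^2)\qquad\text{on }S\times S.
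\end{equation}
Fix $y$ and let $x$ run along a great circle through $y$, with arc length $\tau$ measured from $y$. Then $r=2|\sin(\tau/2)|$. Continuing analytically from small $\tau>0$ and from small $\tau<0$, we see that \eqref{parity} holds for all $\tau$ with $r$ replaced by either of $\pm2\sin(\tau/2)$. Thus both sides of \eqref{parity} vanish identically.

If $f_0\equiv0$, then letting $x\to y\in S_0$ in \eqref{sing} gives $3(\bm e_m\cdot e)(\bm e_l\cdot e)=\bm e_m\cdot\bm e_l$ for every unit tangent vector $e$ at $y$. This is false for $e=(\bm e_\phi+\bm e_\theta)/\sqrt2$. Hence $f_1\equiv f_2$, and either $h_1\equiv h_2$ or $h_1\equiv-h_2$.

In the latter case, $\bm e_m(x)\cdot\I(M_1+M_2)(x,y)\bm e_l(y)=0$ on $S_0\times S_0$. Let $x,y\to e_3$ along meridians chosen so that $\bm e_m(x)\to e_1$ and $\bm e_l(y)\to e_1$. We obtain $e_1\cdot\I(M_1+M_2)(e_3,e_3)e_1=0$, which contradicts \eqref{pos}.
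\end{proof}

We next study the fields which a receiver with orientation $\bm e_m$ does not detect. Let $\cN_m$ be the space of radiating vector fields $E$ such that
\[
\curl\curl E=k^2E\ \text{ in }G,\qquad X_m\cdot E=0\ \text{ on }S.
\]
Write $X=X_m=b\times x+(c\cdot x)x-\frac12(1+x\cdot x)c$, where $(b,c)$ is $(e_3,0)$ or $(0,e_3)$. For $E\in\cN_m$ define
\[
u=(b\times x)\cdot E+(c\cdot x)(x\cdot E)-c\cdot E,\qquad
v=-k^{-2}\big[b\cdot\curl E+c\cdot\nabla(x\cdot E)\big].
\]
The components of $E$ solve the Helmholtz equation. Since $\dv E=0$, so does $x\cdot E$. Therefore
\begin{equation}\label{uv}
(\Delta+k^2)v=0,\qquad(\Delta+k^2)u=-2k^2v=(\Delta+k^2)(x\cdot\nabla v),\qquad u|_S=0.
\end{equation}

For $x=e^a\omega\in G\se\{0\}$ with $\omega\in S$, put $\beta(s)=e^{s/2}v(e^s\omega)$ and $\gamma(s)=e^{s/2}u(e^s\omega)$. Consider the Volterra equation
\begin{equation}\label{V1}
Q(s,\tau)=\gamma(\tau)+k^2\sinh\tau\int_s^\tau e^{s'}\Big(\beta(s')+\frac12\int_{s'}^\tau Q(s',\tau')\,d\tau'\Big)ds'.
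\end{equation}
Here $s$ and $\tau$ lie in a compact interval $J\ni a$ with $e^J\omega\subset G$. The $n$th term of the Neumann series is bounded by $C^n|\tau-s|^{2n}/(2n)!$ times the supremum of the inhomogeneous term, so there is a unique continuous solution. The same iteration works when $J$ is a bounded convex complex domain on which $\beta$ and $\gamma$ are bounded and holomorphic. The solution is then holomorphic, also in any holomorphic parameters.

Define
\[
F(x,\sigma)=Q(a,a+\sigma),\qquad P(x,\sigma)=e^{(a+\sigma)/2}(X\cdot E)(e^\sigma x).
\]
By the preceding remarks, $F(x,\sigma)$ is real-analytic in $\sigma$ as long as the segment from $x$ to $e^\sigma x$ stays in $G$.

To compare $F$ with $P$, put
\[
\psi(s)=e^{s/2}c\cdot E(e^s\omega),\qquad
\mu(s)=\tfrac12\psi(s)-e^{s/2}(b+c\times e^s\omega)\cdot(\curl E)(e^s\omega).
\]
The identity $\nabla(x\cdot E)=E+(x\cdot\nabla)E+x\times\curl E$ gives $k^2\beta=\mu-\psi-\psi'$. Also, $\gamma(\tau)=P(x,\tau-a)+e^\tau\psi(\tau)\sinh\tau$. Integrating $(e^s\psi)'$, we can rewrite \eqref{V1} as
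\begin{equation}\label{V2}
Q(s,\tau)=P(x,\tau-a)+\sinh\tau\Big[e^s\psi(s)+\int_s^\tau e^{s'}\Big(\mu(s')+\frac{k^2}2\int_{s'}^\tau Q(s',\tau')\,d\tau'\Big)ds'\Big].
\end{equation}
This form involves only the values of $E$ and $\curl E$. Bounding $Q$ by the Neumann series and then differentiating the last term in $\tau$, we obtain
\begin{equation}\label{FP}
|(F-P)(x,\sigma)|+|\pa_\sigma(F-P)(x,\sigma)|\le C\max_{0\le\xi\le1}\big(|E|+|\curl E|\big)(e^{\xi\sigma}x),
\end{equation}
with $C$ uniform for bounded $a$ and $\sigma$.

The condition on $S$ enters through the following lemma.

\begin{lemma}\label{entire}
Let $K\subset O\se\{0\}$ be compact and let $\delta>0$ be sufficiently small, depending on $K$. For $E\in\cN_m\cap L^2(O)^3$, $y\in K$ and $e\in S$, the function $F(y+\zeta e,\sigma)$ extends holomorphically to $\{|\zeta|<2\delta\}\times\C$. For every $T\ge1$ there is $C_T$, independent of $E$, $y$ and $e$, such that
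\[
|F(y+\zeta e,\sigma)|\le C_T\|E\|_{L^2(O)},\qquad|\zeta|<2\delta,\quad|\sigma|\le T.
\]
\end{lemma}

\begin{proof}
Normalize $\|E\|_{L^2(O)}=1$.

\textbf{Step 1.} We first treat real points with $5/4\le|x|\le7/4$. Let $h_n^{(1)}$ be the spherical Hankel function, and put
\[
g_n(s)=e^{s/2}h_n^{(1)}(ke^s)/h_n^{(1)}(k).
\]
This function is entire, $g_n(0)=1$, and $g_n''+k^2e^{2s}g_n=(n+\frac12)^2g_n$. The explicit formula for $h_n^{(1)}$ reads
\[
\frac{iz^{n+1}h_n^{(1)}(z)}{(2n-1)!!}=e^{iz}\sum_{j=0}^n\frac{(-iz)^j}{j!}\prod_{p=0}^{j-1}\frac{2n-2p}{2n-p}.
\]
By dominated convergence, this tends to $1$ locally uniformly in $\C$ as $n\to\infty$. Since $h_n^{(1)}(k)\ne0$, it follows that
\begin{equation}\label{gn}
|g_n(s)|\le C_Te^{-(n+1/2)\Rt s},\qquad|s|\le T,\quad n\ge0.
\end{equation}

By \eqref{uv}, both $v$ and $u-x\cdot\nabla v-v/2$ solve the Helmholtz equation. Both are sums of polynomials times radiating scalar solutions. Hence each of their spherical harmonic coefficients on $|x|=r\ge1$ is $e^{ikr}$ times a Laurent polynomial in $r$, and so it is a multiple of $h_n^{(1)}(kr)$. Thus, for $s\ge0$,
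\[
\beta(s)=\sum_ng_n(s)v_n(\omega),\qquad\gamma(s)-\beta'(s)=\sum_ng_n(s)w_n(\omega),
\]
where $v_n$ and $w_n$ are spherical harmonics of degree $n$. We have $|v_n|\le(2n+1)\max_S|v|\le C(n+1)$. The condition $\gamma(0)=0$ gives $w_n=-g_n'(0)v_n$.

Now set
\[
U(s,\tau)=\sum_ng_n\Big(\frac{s+\tau}2\Big)g_n\Big(\frac{s-\tau}2\Big)v_n(\omega).
\]
By \eqref{gn}, the $n$th term is $O((n+1)e^{-n\Rt s})$ on bounded sets. So $U$ is holomorphic in $\{\Rt s>0\}\times\C$, with local bounds independent of $E$ and $\omega$. Termwise differentiation gives
\[
U(s,s)=\beta(s),\qquad2U_\tau(\tau,\tau)=\gamma(\tau),\qquad2U_{s\tau}=-k^2e^s\sinh\tau\;U.
\]
Therefore $2U_\tau$ solves \eqref{V1}, and $F(x,\sigma)=2U_\tau(a,a+\sigma)$. Write $F(x,\sigma)=\sum_nF_n(x)\sigma^n$. Cauchy's estimate yields
\begin{equation}\label{far}
|F_n(x)|\le C_TT^{-n},\qquad5/4\le|x|\le7/4,\quad T\ge1.
\end{equation}

\textbf{Step 2.} We propagate \eqref{far}. Enlarge $K$ to a connected compact subset of $O\se\{0\}$ containing a point $y_0$ with $|y_0|=3/2$. By interior analytic estimates, $E$ and its first derivatives extend holomorphically, with a uniform bound, to complex balls of a fixed radius about the points of $K$. Solve \eqref{V1} there, with $a=\frac12\log(x\cdot x)$, $\omega=e^{-a}x$, and $J$ a small disc about $a$. For small $\delta<1/4$ we find that $F_n$ is holomorphic and
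\[
|F_n(x)|\le A_n:=C\delta^{-n},\qquad x\in\C^3,\quad|x-y|<4\delta,\quad y\in K.
\]

Suppose that $|F_n|\le\epsilon A_n$ on the real ball $B(y,\delta)$, where $y\in K$ and $\epsilon\le1$. Apply the two-constants theorem in the disc $|\zeta|<4\delta$ slit along $[-\delta,\delta]$. It gives
\[
|F_n(y+\zeta e)|\le\epsilon^{\vartheta_0}A_n,\qquad|\zeta|\le2\delta,\quad e\in S,
\]
with an absolute constant $\vartheta_0\in(0,1)$. In particular, this bound holds on the real ball $B(y,2\delta)$.

Every point of $K$ is joined to $y_0$ by a chain in $K$ with a bounded number of steps, each of length at most $\delta$. Starting from \eqref{far}, we obtain
\[
|F_n(y+\zeta e)|\le(C\delta^{-n})^{1-\vartheta}(C_TT^{-n})^\vartheta,\qquad y\in K,\quad|\zeta|\le2\delta,
\]
where $\vartheta>0$ is independent of $n$ and $T$. Since $T$ is arbitrary, the Taylor series converges for all $\sigma$, with the stated bounds. By analyticity in $\sigma$, its sum agrees with $F$ wherever $F$ was originally defined.
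\end{proof}

We also need a bound for the continuation of a solution along a complexified diameter of a ball.

\begin{lemma}\label{ball}
Let $\alpha\in\{0,\frac12\}$ and $k\rho\le1$. Let $f\in H^\alpha(B(y,\rho))$ solve the Helmholtz equation, and let $e\in S$. Then $f(y+\zeta e)$ extends holomorphically to $|\zeta|<\rho$, and
\[
|f(y+\zeta e)|\le C(\rho-|\zeta|)^{\alpha-3/2}\|f\|_{H^\alpha(B(y,\rho))},
\]
with $C$ locally uniform in $\rho$.
\end{lemma}

\begin{proof}
Expand $f=\sum f_n$, where $f_n(y+r\omega)=j_n(kr)Y_n(\omega)$ and $Y_n$ is a spherical harmonic of degree $n$. For complex $|z|\le1$, the power series shows that $|j_n(z)|$ is comparable to $|z|^n/(2n+1)!!$, uniformly in $n$. Also, $|Y_n(e)|\le C(n+1)^{1/2}\|Y_n\|_{L^2(S)}$. Hence
\[
|j_n(k\zeta)Y_n(e)|\le C(n+1)|\zeta/\rho|^n\|f_n\|_{L^2(B(y,\rho))}.
\]
The inequality $\sum(n+1)^{2\alpha}\|f_n\|_{L^2}^2\le C\|f\|_{H^\alpha}^2$ holds for the angular decomposition of any function when $\alpha=0$ or $1$. By interpolation it holds for $\alpha=\frac12$. The claim follows from the Cauchy--Schwarz inequality and the bound $\sum(n+1)^{2-2\alpha}\xi^{2n}\le C(1-\xi)^{2\alpha-3}$ for $0\le\xi<1$.
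\end{proof}

Let $x^*\in\pa G$ lie off the $x_3$-axis. Suppose that near $x^*$ the set $\pa G$ is a $C^2$ surface with $G$ on one side, and let $\nu$ be the normal pointing into $G$. We call $x^*$ \emph{admissible} if either
\[
x^*\cdot\nu(x^*)\ne0,\qquad\text{or}\qquad x\cdot\nu(x)=0\ \text{ for all }x\in\pa G\text{ near }x^*.
\]
Admissible points are dense in every such $C^2$ piece of $\pa G$. We write $\nu^*=\nu(x^*)$ and $\Hs=\{z\in\R^3:z\cdot\nu^*>0\}$.

For $\alpha\in\{0,\frac12\}$, let $Z_\alpha$ be the space of fields on $O$ with finite norm
\[
\|E\|_\alpha=\|E\|_{H^\alpha(O)}+\|\curl E\|_{L^2(O)}.
\]
The value $\alpha=\frac12$ is used only when $D_1=D_2$, so that $O$ has a $C^2$ boundary. In both cases $Z_\alpha\subset L^p(O)^3$ with $p=6/(3-2\alpha)$. A solution with $\|E\|_\alpha\le1$ is therefore $O(t^{\alpha-3/2})$ at distance $t$ from $\pa G$. For $E\in\cN_m$, one component is smaller.

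\begin{lemma}\label{bdry}
Let $x^*$ be admissible and $z\in\Hs$. Then, as $t\to0^+$,
\[
\sup\big\{|X_m(x^*)\cdot E(x^*+tz)|:E\in\cN_m,\ \|E\|_\alpha\le1\big\}=o(t^{\alpha-3/2}).
\]
\end{lemma}

\begin{proof}
Take any sequence $t\to0$ and any fields $E=E_t\in\cN_m$ with $\|E\|_\alpha\le1$. The fields $t^{3/2-\alpha}E(x^*+t\,\cdot)$ are bounded in $L^p$ and solve the Helmholtz equation with wave number $kt$. A subsequence converges locally uniformly in $\Hs$ to some $\widetilde E\in L^p(\Hs)^3$. It suffices to show that $h=X_m(x^*)\cdot\widetilde E$ vanishes.

Fix a small $\sigma_0\ne0$ with the sign of $x^*\cdot\nu^*$, taking $\sigma_0>0$ if $x^*\cdot\nu^*=0$. Let $z\in\Hs$ be arbitrary, let $x_t=x^*+tz$, and let $\sigma$ have the sign of $\sigma_0$. We claim that
\begin{equation}\label{incr}
P(x_t,t\sigma)-P(x_t,0)=o(t^{\alpha-3/2}).
\end{equation}
Since $e^{t\sigma}x_t=x^*+t(z+\sigma x^*)+O(t^2)$, this gives $h(z+\sigma x^*)=h(z)$. Thus $h$ is constant on parallel half-lines filling $\Hs$, and $h\in L^p$ forces $h=0$. It remains to prove \eqref{incr}.

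\textbf{Case 1.} $x^*\cdot\nu^*\ne0$.

The distance to $\pa G$ increases along the segment from $x_t$ to $y_t=e^{\sigma_0}x_t$, and the points $y_t$ stay in a compact subset of $O\se\{0\}$. Interior estimates give $|E|+|\curl E|\le Ct^{-3/2}$ on this segment. By Lemma \ref{entire}, $\pa_\sigma F(y_t,\cdot)$ is bounded on bounded sets, uniformly in $t$. Hence \eqref{FP} gives $|\pa_\sigma P(y_t,\cdot)|\le Ct^{-3/2}$ between $0$ and $-\sigma_0$. As $P(x_t,\cdot)=P(y_t,\cdot-\sigma_0)$, the left side of \eqref{incr} is $O(t^{-1/2})$, which is enough.

\textbf{Case 2.} $x\cdot\nu(x)=0$ near $x^*$.

Now the rays run along the boundary, and small dilations preserve $G$ near $x^*$. Let $x_t'$ be the point of $\pa G$ nearest to $x_t$. The distance $d=|x_t-x_t'|$ is comparable to $t$. Fix a small $\rho>0$ and put
\[
I=[-\sigma_0,\sigma_0],\qquad y_t=x_t'+\rho\nu(x_t'),\qquad x(\zeta)=y_t-\zeta\nu(x_t').
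\]
Then $x(\rho-d)=x_t$, the points $y_t$ stay in a compact set $K\subset O\se\{0\}$, and $e^sB(y_t,\rho)\subset O$ for all $s\in I$.

Apply Lemma \ref{ball} in these balls. The functions $s\mapsto E(e^sx(\zeta))$ and $s\mapsto(\curl E)(e^sx(\zeta))$ extend to $|\zeta|<\rho$. By Vitali's theorem the extensions are jointly continuous in $(s,\zeta)$, so they are holomorphic in $\zeta$ with values in $C(I)^3$. Since $\rho$ is small, $a=\frac12\log(x(\zeta)\cdot x(\zeta))$ is holomorphic as well. Solving \eqref{V2} for $s,\tau\in a+I$ thus extends
\[
F_\zeta=F(x(\zeta),\cdot),\qquad P_\zeta=P(x(\zeta),\cdot)
\]
to holomorphic $C(I)$-valued functions of $|\zeta|<\rho$, and \eqref{FP} remains valid. For small $\zeta$, $F_\zeta$ agrees with the extension in Lemma \ref{entire}, because the two agree for real $\zeta$. By Lemma \ref{ball} and \eqref{FP},
\begin{equation}\label{disc}
\|P_\zeta\|_{C(I)}\le Ct^{\alpha-3/2},\qquad\|F_\zeta-P_\zeta\|_{C^1(I)}\le Ct^{-3/2},\qquad|\zeta|\le\rho-d/2.
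\end{equation}

Fix $\epsilon>0$ and let $N=\lceil\epsilon/t\rceil$. Denote by $\cE_N(f)$ the distance in $C(I)$ from $f$ to the polynomials of degree at most $N$. Jackson's inequality $\cE_N(f)\le CN^{-1}\|f'\|_{C(I)}$ and \eqref{disc} give
\begin{equation}\label{jack}
\cE_N(F_\zeta-P_\zeta)\le C\epsilon^{-1}t^{-1/2}=o(t^{\alpha-3/2}),\qquad|\zeta|\le\rho-d/2.
\end{equation}
So $\cE_N(F_\zeta)\le Ct^{\alpha-3/2}$ on $|\zeta|=\rho-d/2$ when $t$ is small. Let $\delta<\rho/4$ be as in Lemma \ref{entire}. On $|\zeta|=\delta$, truncating the Taylor series of $F_\zeta$ gives $\cE_N(F_\zeta)\le C_TT^{-N}$ for every $T\ge1$.

Now $\cE_N(F_\zeta)$ is the norm of a holomorphic function with values in a quotient Banach space. Hadamard's three circles theorem therefore yields
\[
\cE_N(F_{\rho-d})\le(C_TT^{-N})^\vartheta(Ct^{\alpha-3/2})^{1-\vartheta},\qquad
\vartheta=\frac{\log[(\rho-d/2)/(\rho-d)]}{\log[(\rho-d/2)/\delta]}.
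\]
Here $c_0t\le\vartheta\le Ct$ with $c_0>0$. Consequently,
\[
\limsup_{t\to0}t^{3/2-\alpha}\cE_N(F_{\rho-d})\le CT^{-c_0\epsilon},
\]
with $C$ independent of $T$. Let $T\to\infty$ and use \eqref{jack}. We find polynomials $\pi_t$ of degree at most $N$ such that
\[
\|P(x_t,\cdot)-\pi_t\|_{C(I)}=o(t^{\alpha-3/2}).
\]
By \eqref{disc} and Bernstein's inequality, $|\pi_t'|\le CNt^{\alpha-3/2}$ on $[-\sigma_0/2,\sigma_0/2]$, with $C$ independent of $\epsilon$ for small $t$. Hence the left side of \eqref{incr} has modulus at most $(C\epsilon|\sigma|+o(1))t^{\alpha-3/2}$. Since $\epsilon$ is arbitrary, \eqref{incr} follows.
\end{proof}

The last lemma moves the source and the receiver to the boundary at the same time.

\begin{lemma}\label{two}
Assume \eqref{phased} and let $x^*$ be admissible. Let $\alpha=0$, or let $\alpha=\frac12$ and let both scatterers be of class {\rm(O)} with $D_1=D_2$. Then for all $z,w\in\Hs$,
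\[
\lim_{t\to0^+}t^{3-2\alpha}X_m(x^*)\cdot W(x^*+tz,x^*+tw)X_l(x^*)=0.
\]
\end{lemma}

\begin{proof}
We define bounded maps $J_j:\cX_j\to Z_\alpha$. For $\alpha=0$, let $J_j$ be the restriction to $O$.

For $\alpha=\frac12$ we have $\Omega_1=\Omega_2=\Omega$. Let $\cP$ be the orthogonal projection of $L^2(\Omega)^3$ onto $(\nabla H_0^1(\Omega))^\perp$, and put $J_jV=(\cP V)|_O$. The field $\cP V$ is divergence free, and it has the same curl and tangential trace as $V$. Costabel's theorem (\cite{Costabel}, see also \cite[Chapter 3]{Monk}) bounds the $H^{1/2}$ norm of a field on a bounded Lipschitz domain by the $L^2$ norms of the field, its curl, its divergence and its tangential trace. Applied to $\cP V$, cut off near $\pa B_3$, it shows that $J_j$ is bounded.

With $J_j'$ denoting the transpose, the operator
\[
\cT=J_1\cR_1J_1'-J_2\cR_2J_2':Z_\alpha'\to Z_\alpha
\]
is bounded. It is symmetric, since the forms $\cA_j$ are. It has two further properties.

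(i) \emph{For every $L\in Z_\alpha'$, $\cT L$ is the restriction of a radiating solution in $G$.} Indeed, $J_1=J_2$ and $\cA_1=\cA_2$ on test fields supported in $G\cap\ov{B_3}$. So $\cR_1J_1'L-\cR_2J_2'L$ extends to a radiating solution in $G$. If $\alpha=\frac12$, testing with $\nabla H_0^1(\Omega)$ shows in addition that $\cP$ leaves $\cR_jJ_j'L$ unchanged.

(ii) \emph{If $B(y,t)\subset O$, then $\cT(q\eta_{y,t})=W(\cdot,y)q$.} For $\alpha=0$ this follows from \eqref{bump}. For $\alpha=\frac12$ and $f=q\eta_{y,t}$, we also use that $J_j'f=\cP f$ and that $\cR_j(f-\cP f)=-k^{-2}(f-\cP f)$ does not depend on $j$.

Suppose that $L\in Z_\alpha'$ vanishes on $\cN_l\cap Z_\alpha$. For $x\in S$, the field $W(\cdot,x)X_m(x)$ belongs to $\cN_l\cap Z_\alpha$, by (ii), reciprocity and \eqref{phased}. By (i), (ii) and the symmetry of $\cT$, for small $t$,
\[
X_m(x)\cdot(\cT L)(x)=\int\eta_{x,t}X_m(x)\cdot\cT L=L\big(W(\cdot,x)X_m(x)\big)=0.
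\]
Thus $\cT L\in\cN_m$.

Now fix a small $\delta>0$ and consider the currents
\[
f_t=t^{3/2-\alpha}X_m(x^*)\eta_{x^*+tz,\delta t},\qquad g_t=t^{3/2-\alpha}X_l(x^*)\eta_{x^*+tw,\delta t}.
\]
They are bounded in $L^{p/(p-1)}(O)^3$, and hence in $Z_\alpha'$. By Lemma \ref{bdry}, the norms of $f_t$ on $\cN_m\cap Z_\alpha$ and of $g_t$ on $\cN_l\cap Z_\alpha$ tend to zero. By the Hahn--Banach theorem, $g_t=L_t+L_t^0$, where $L_t$ vanishes on $\cN_l\cap Z_\alpha$ and $\|L_t^0\|_{Z_\alpha'}\to0$. The fields $\cT L_t$ lie in $\cN_m$ and are bounded in $Z_\alpha$. Therefore
\[
f_t(\cT g_t)=f_t(\cT L_t)+f_t(\cT L_t^0)\to0.
\]
By (ii), this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{phase}, \eqref{phased} holds. We will use the following observation twice:
\begin{equation}\label{liou}
\begin{gathered}
\text{if }V\in L^p(\Hs)^3,\ p<\infty,\ \curl V=0,\text{ and }\xi\cdot V=0\text{ for some }\xi\in\R^3\se\{0\},\\
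\text{then }V=0.
\end{gathered}
\end{equation}
Indeed, $(\xi\cdot\nabla)V=\nabla(\xi\cdot V)=0$, so $V$ is constant on parallel half-lines filling $\Hs$.

For an admissible point $x^*$, put
\[
q=X_l(x^*)\ne0,\qquad w=2\nu^*,\qquad f_t=q\eta_{x^*+tw,t},\qquad f=q\eta(\cdot-w).
\]
Let $\varphi_0$ be the decaying solution of $-k^2\Delta\varphi_0=\dv f$ in $\R^3$. Then
\begin{equation}\label{dip}
\varphi_0(z)=-\frac{q\cdot(z-w)}{4\pi k^2|z-w|^3},\qquad|z-w|>1.
\end{equation}

\textbf{Step 1. The leading singularity.} Let $x^*$ be admissible, and suppose that for each $j$ either $x^*\notin\ov{D_j}$, or $\pa D_j=\pa G$ near $x^*$. Define
\[
\kappa_j=\begin{cases}
0&\text{if }x^*\notin\ov{D_j},\\
-1&\text{if }x^*\in\pa D_j,\text{ class (O)},\\
\dfrac{1-n_j^*}{1+n_j^*}&\text{if }x^*\in\pa D_j,\text{ class (P), where }n_j^*=n_j|_{\pa D_j}(x^*).
\end{cases}
\]
We claim that $\kappa_1=\kappa_2$.

Since $\|\cR_jf_t\|_{\cX_j}\le Ct^{-3/2}$, the fields $t^3(\cR_jf_t)(x^*+t\,\cdot)$ are bounded in $L^2$. Their curls are $O(t)$ in $L^2$. In class (O), their tangential traces on the rescaled surface $\pa D_j$ are $O(t^{1/2})$ in $L^2$. Extend the fields by zero. Along a subsequence they converge weakly to a field that is curl free in all of $\R^3$, and hence equals $\nabla\varphi_j$ with $\varphi_j\in L^6(\R^3)$. We identify $\varphi_j$ by testing the variational equation with gradients.
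\begin{itemize}
\item If $x^*\notin\ov{D_j}$, then $-k^2\Delta\varphi_j=\dv f$ in $\R^3$.
\item If $x^*\in\pa D_j$ in class (O), then this equation holds in $\Hs$, and $\varphi_j=0$ outside $\Hs$.
\item If $x^*\in\pa D_j$ in class (P), then $-k^2\dv(\tilde n\nabla\varphi_j)=\dv f$ in $\R^3$, where $\tilde n=1$ in $\Hs$ and $\tilde n=n_j^*$ outside $\Hs$.
\end{itemize}
Each problem has a unique finite-energy solution, which is given by the method of images. If $z^\flat$ is the reflection of $z$ in $\pa\Hs$, then $\varphi_j(z)=\varphi_0(z)+\kappa_j\varphi_0(z^\flat)$ in $\Hs$. By \eqref{bump},
\[
t^3W(x^*+tz,x^*+tw)q\to(\kappa_1-\kappa_2)\nabla_z[\varphi_0(z^\flat)],
\]
and interior estimates make the convergence locally uniform in $\Hs$. By Lemma \ref{two} with $\alpha=0$ and \eqref{liou} with $\xi=X_m(x^*)$, the limit vanishes. In view of \eqref{dip}, $\kappa_1=\kappa_2$.

\textbf{Step 2. The shape and the class.} Suppose that $D_1\ne D_2$. If $\pa G\subset\ov{D_1}\cap\ov{D_2}$, then $G$ is open and closed in each of the connected sets $\R^3\se\ov{D_j}$, which gives $D_1=D_2$. So, after relabeling, $\pa G$ contains a point of $\pa D_1\se\ov{D_2}$. Near that point $G$ coincides with the exterior of $D_1$. At a nearby admissible point we have $\kappa_1\ne0=\kappa_2$, contrary to Step 1. Hence $D_1=D_2=:D$.

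Step 1 now applies at a dense set of points of $\pa D$. The map $n\mapsto(1-n)/(1+n)$ is injective and omits the value $-1$. So the two classes agree, and (b) follows by continuity.

\textbf{Step 3. The boundary condition.} Let both scatterers be of class (O), and let $x^*\in\pa D\se(\Pi_1\cup\Pi_2)$ be admissible. Put $\zeta_j=1/\lambda_j(x^*)$ if $x^*\in\Gamma_{I,j}$, and $\zeta_j=0$ if $x^*\in\Gamma_{D,j}$. We show that $\zeta_1=\zeta_2$.

With $\cP$ as in the proof of Lemma \ref{two}, let $U_{j,t}=\cR_j\cP f_t$. By that proof, $U_{1,t}-U_{2,t}=W(\cdot,x^*+tw)q$ in $O$, and
\[
\|U_{j,t}\|_{\cX_j}+\|U_{j,t}\|_{L^3(O)}\le C\|f_t\|_{L^{3/2}}\le Ct^{-1}.
\]
Thus the fields $t^2U_{j,t}(x^*+t\,\cdot)$ are bounded in $L^3$ on the rescaled set $O$. Their tangential traces are bounded in $L^2$, and their curls are $O(t^{1/2})$ in $L^2$. Pass to a subsequence along which the fields converge weakly to curl-free fields $V_j\in L^3(\Hs)^3$. Writing the rescaled boundary as a graph over $\pa\Hs$, we may also assume that the traces converge weakly in $L^2_{\rm loc}(\pa\Hs)$ to tangential fields $g_j$. Green's formula gives
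\[
\int_\Hs V_j\cdot\curl\Psi=\int_{\pa\Hs}(\nu^*\times g_j)\cdot\Psi,\qquad\forall\Psi\in C_0^\infty(\R^3)^3.
\]
The difference of the rescaled fields converges locally uniformly in $\Hs$. Lemma \ref{two} with $\alpha=\frac12$ and \eqref{liou} therefore give $V_1=V_2$. Hence $g_1=g_2=:g$.

We may further assume that $t^3(\cP f_t)(x^*+t\,\cdot)$, extended by zero, converges weakly in $L^2(\R^3)^3$ to a field $f^0$. Since $f_t-\cP f_t\in\nabla H_0^1(\Omega)$, the field $f-f^0$ is curl free in $\R^3$ and vanishes outside $\Hs$.

If $x^*\in\Gamma_{I,j}$, test the equation for $U_{j,t}$ with $(\nabla\chi)((x-x^*)/t)$, where $\chi\in C_0^\infty(\R^3)$. The volume term in $\cA_j$ is $O(t)$, and in the limit we obtain
\begin{equation}\label{imp}
\int_{\pa\Hs}g\cdot\nabla\chi=i\zeta_j\int_{\R^3}f^0\cdot\nabla\chi.
\end{equation}
If $x^*\in\Gamma_{D,j}$, then $g=0$ and $\zeta_j=0$, so \eqref{imp} holds in this case too.

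Suppose that $\zeta_1\ne\zeta_2$. Then \eqref{imp} gives $\dv f^0=0$ in $\R^3$. So $f-f^0$ is a curl-free $L^2$ field with divergence $\dv f$, that is, $f-f^0=-k^2\nabla\varphi_0$. By \eqref{dip}, this field does not vanish identically outside $\Hs$, a contradiction.

Thus $\zeta_1=\zeta_2$ on a dense subset of $\pa D$. The open sets $\Gamma_{I,1}\cap\Gamma_{D,2}$ and $\Gamma_{I,2}\cap\Gamma_{D,1}$ are therefore empty, so the two dissections coincide. Finally, $\lambda_1=\lambda_2$ by continuity. This proves (a).
\end{proof}

\begin{remark}
(i) The data \eqref{data} are a subset of those in \cite[Theorem 4.2]{XZZ}. They are obtained by keeping one channel on part of the inner sphere and switching off one of the two dipoles.

(ii) Condition \eqref{phased} does not imply $W=0$ by continuation from the sphere alone. Let $m'\ne m$ and let $\pi$ be any polynomial. The radiating field with tangential trace $\pi X_{m'}$ on $S$ is a finite sum of multipoles at the origin. It belongs to $\cN_m$ whenever $0\in D_1\cup D_2$, so $\cN_m$ is then infinite-dimensional.
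\end{remark}

\section{Inverse medium scattering with phaseless data on one sphere}\label{med}

For a smooth medium there is no reflection at leading order, and we recover the whole matrix $M$ instead. Besides the four channels above, we use the twisted polarization
\[
\bm p_\epsilon=\cos(\epsilon\phi)\,\bm e_\phi+\sin(\epsilon\phi)\,\bm e_\theta,\qquad0\le\phi<2\pi.
\]
It tends uniformly to $\bm e_\phi$ as $\epsilon\to0$.

\begin{theorem}\label{medium}
Let $k>0$ and let $n_1,n_2$ be of class {\rm(M)}. Each of the following conditions implies $n_1=n_2$.

{\rm(a)} Condition \eqref{data} holds in the three channels $(\phi,\phi)$, $(\theta,\theta)$ and $(\phi,\theta)$.

{\rm(b)} For one fixed $\epsilon\in(0,\frac14)$,
\[
|\bm p_\epsilon(x)\cdot E_1(x,y)\bm p_\epsilon(y)|=|\bm p_\epsilon(x)\cdot E_2(x,y)\bm p_\epsilon(y)|,\qquad\forall(x,y)\in\Sigma.
\]
\end{theorem}

\begin{proof}
(a) By Lemma \ref{phase} and reciprocity, \eqref{phased} holds in all four channels. So for $y\in S$ and $q$ tangent to $S$ at $y$, the radiating field $W(\cdot,y)q$ has zero tangential trace on $S$. By uniqueness for the exterior Maxwell problem, it vanishes outside $B_1$. Reciprocity now shows that, for $|x|\ge1$, every column of $W(\cdot,x)$ has zero tangential trace on $S$. Hence $W(x,y)=0$ for all $|x|,|y|\ge1$.

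By the mixed reciprocity relation (see \cite{CK}), the two media have the same electric far-field patterns for plane waves of all directions and polarizations. These patterns at one wave number determine an index of class (M). This is the theorem of Colton and P\"aiv\"arinta \cite{CP}, in the form of \cite[Theorem 4.9]{Hahner}. Thus $n_1=n_2$.

(b) For real tangent vectors $p$ at $x$ and $q$ at $y$, put
\[
\Theta(x,y;p,q)=|p\cdot E_1(x,y)q|^2-|p\cdot E_2(x,y)q|^2.
\]
Regard $\Theta(x,y;\bm p_\epsilon(x),\bm p_\epsilon(y))$ as a function of the angles of $x$ and $y$, with both azimuths ranging over $\R$. It is real-analytic on $((0,\pi)\times\R)^2$ outside the closed submanifold $\{x=y\}$. This submanifold has codimension two, so its complement is connected. The function vanishes on an open set, and hence on the whole complement.

Adding $2\pi$ or $4\pi$ to an azimuth leaves the point fixed and rotates $\bm p_\epsilon$ through $2\pi\epsilon$ or $4\pi\epsilon<\pi$. So for fixed $x\ne y$ in $S_0$, $\Theta$ vanishes for three pairwise nonparallel vectors $p$, combined with any of three pairwise nonparallel vectors $q$. Now $\Theta$ is a quadratic form in each of $p$ and $q$, and a quadratic form on a plane that vanishes on three lines is zero. Hence $\Theta\equiv0$, and (a) applies.
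\end{proof}

\begin{remark}
The reduction to far-field data in this proof uses only reciprocity, analyticity and \eqref{pos}. It therefore applies also to the obstacles of \cite{XZZ} whose impedance $\lambda\ge0$ has zeros, which are not in class (O). The final step of the proof of \cite[Theorem 4.2]{XZZ} then gives uniqueness. Thus the second sphere, the superpositions and the eigenvalue condition can be dropped for every scatterer considered in that theorem.
\end{remark}

\section{Conclusions}\label{con}

At a fixed frequency, the modulus of one tangential component of the total field, generated by single dipoles of one polarization and known on an arbitrarily small aperture of one sphere, determines an impenetrable obstacle and its boundary condition. The same data determine a penetrable obstacle and the boundary values of its index. A smooth medium is determined by three such channels, or by one twisted channel. We have not settled whether one of the four untwisted channels determines an arbitrary smooth refractive index. The argument of Section \ref{one} reaches the boundary of the scatterer but does not pass into an inhomogeneous region. By Lemma \ref{phase}, this remaining question is equivalent to the same question for data with phase.

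\end{document}
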